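# Convergent formulas for half-flat and flat random growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortmann, Quastel and Remenik expressed the $\tau$-Laplace transform of half-flat ASEP as a series of contour integrals. The formula has so far been established only when the ratio $\tau$ of the jump rates is small. We prove it for every $\tau\in(0,1)$, by symmetrizing the integrand and bounding it uniformly as $\tau\to1$. We deduce a Fredholm Pfaffian which determines the one-point law of flat ASEP. Its weakly asymmetric limit is a Fredholm Pfaffian for the Laplace transform of the stochastic heat equation with flat initial data, valid at all times. This gives a rigorous solution of the flat KPZ problem treated with replicas by Calabrese and Le Doussal. We also obtain a convergent series for the half-flat stochastic heat equation in a cone around the origin.

## 1. Introduction

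In the asymmetric simple exclusion process (ASEP) on $\mathbb Z$, particles jump one step to the right at rate $p$ and one step to the left at rate $q=1-p$, and jumps onto occupied sites are blocked. We take $0<p<q$ and write
$$\tau=p/q,\qquad \gamma=q-p.$$
Let $\eta_t(x)\in\{0,1\}$ be the occupation variables. The height function has increments $h(t,x)-h(t,x-1)=2\eta_t(x)-1$, and $h(t,0)$ is twice the net number of jumps from $1$ to $0$ up to time $t$. We consider the *half-flat* initial condition $\eta_0=\mathbf 1_{2\mathbb Z_{>0}}$ and the *flat* one $\eta_0=\mathbf 1_{2\mathbb Z}$, indicated by the superscripts h-fl and fl. In the half-flat case $h(t,x)=2N_x(t)-x$, where $N_x(t)=\sum_{y\le x}\eta_t(y)$.

As $\gamma\to0$, a rescaled version of $\tau^{h/2}$ converges [5] to the solution of the stochastic heat equation (SHE)
$$\partial_TZ=\tfrac12\partial_X^2Z+\xi Z,$$
where $\xi$ is space–time white noise. The function $-\log Z$ is the Cole–Hopf solution of the Kardar–Parisi–Zhang (KPZ) equation. The one-point law of $Z$ at finite time is known for several initial conditions, including the narrow wedge [2, 23] and the stationary one [7]. For flat and half-flat data there are formulas of Calabrese and Le Doussal [8, 16, 17]. They rest on the summation of divergent series, and to our knowledge no formula has been proved in either case. The long time limits are known by other methods [1, 22], which give no formulas at finite time.

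Our starting point is a moment formula of Ortmann, Quastel and Remenik [20]. Write
$$(y)_\infty=\prod_{j\ge0}(1-\tau^jy),\qquad \theta(y)=(y)_\infty(\tau/y)_\infty,\qquad d\omega(u)=\frac{du}{2\pi\mathrm i\,u}.$$
For $\vec u,\vec v\in\mathbb C^k$, with indices $a,b$ running from $1$ to $k$, let
$$G(u)=\frac{(-u)_\infty\,e^{\gamma t/(1+u)}}{(1+u)^{x}},\qquad 
\mathfrak H(\vec u,\vec v)=\frac{\prod_{a<b}(u_au_b)_\infty\prod_{a\le b}(v_av_b)_\infty}{\prod_{a,b}(u_av_b)_\infty},$$
$$I(\vec u,\vec v)=\det\Big[\frac1{1-v_a/u_b}\Big]\,\mathfrak H(\vec u,\vec v)\prod_a\frac{G(u_a)}{G(v_a)}.$$
In the half-flat formulas we fix
$$0<\alpha<\beta,\qquad \delta:=\alpha+\beta<\tfrac12,\tag{1.1}$$
and integrate over the circles $|u_a|=\tau^{-\alpha}$ and $|v_a|=\tau^{\beta}$. In every series the term $k=0$ equals $1$.

**Theorem 1.1** ([20, Theorem 1.3]). *For $t\ge0$, $x\in\mathbb Z$ and $m\ge1$,*
$$\frac{\mathbb E^{\text{h-fl}}[\tau^{mN_x(t)}]}{\prod_{j=1}^m(1-\tau^j)}=\sum_{k=1}^m\frac1{k!}\sum_{\substack{n_1,\dots,n_k\ge1\\ n_1+\dots+n_k=m}}\oint d\omega(\vec u)\;I(\vec u,\vec v)\Big|_{v_a=\tau^{n_a}u_a}.$$

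We have corrected one index. In [20] the exponent of $1+u$ is printed as $x-1$, which gives the moments of $\tau^{N_{x-1}(t)}$. The geometric sum in the proof of their Proposition 3.2 should read $\sum_{y\le x}\xi^{y-1}=\xi^x/(\xi-1)$.

Summing over $m$ leads to the Mellin–Barnes integrals
$$H_k(\zeta)=\frac1{k!}\int_{(\frac12+\mathrm i\mathbb R)^k}\prod_a\frac{ds_a}{2\pi\mathrm i}\frac{\pi\zeta^{s_a}}{\sin(-\pi s_a)}\oint d\omega(\vec u)\;I(\vec u,\vec v)\Big|_{v_a=\tau^{s_a}u_a}.\tag{1.2}$$
Theorem 1.4 of [20] asserts that $\sum_kH_k(\zeta)$ is the $\tau$-Laplace transform of $\tau^{N_x(t)}$. (Their $\zeta$ is our $-\zeta/(1-\tau)$, and the sine factors are missing in print.) Dimitrov and Murthy [9] pointed out that the convergence of this series is not justified in [20]. They proved the identity for sufficiently small $\tau$ and left the general case open. The difficulty is that $\mathfrak H$ has of order $k^2$ factors, and these are not bounded by $1$.

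Our first result removes the restriction on $\tau$. Let $\Pi=\prod_au_a/v_a$ and
$$\Delta(\vec u,\vec v)=(\tau)_\infty^{2k}\,\frac{\prod_{a\ne b}(u_a/u_b)_\infty(v_a/v_b)_\infty}{\prod_{a,b}(v_a/u_b)_\infty(u_b/v_a)_\infty}\;\mathfrak H(\vec u,\vec v).$$
Let $\chi$ and $S$ be integer-valued random variables, independent of each other and of ASEP, with
$$\mathbb P(\chi\le j)=(\tau^{j+1})_\infty,\qquad \mathbb P(S=j)\propto\tau^{j^2}\qquad(j\in\mathbb Z).$$

**Theorem 1.2.** *Let $\tau\in(0,1)$, $t\ge0$, $x\in\mathbb Z$ and $\zeta\in\mathbb C\setminus(-\infty,0]$. Then*
$$H_k(\zeta)=\frac1{k!^2}\oint d\omega(\vec u)\oint d\omega(\vec v)\;\frac{\theta(-\zeta\Pi)}{\theta(-\zeta)}\,\Delta(\vec u,\vec v)\prod_a\frac{G(u_a)}{G(v_a)},\tag{1.3}$$
*the bound $|H_k(\zeta)|\le C^kk^{k/2}/k!^2$ holds locally uniformly in $\zeta$, and*
$$\mathbb E^{\text{h-fl}}\Big[\frac1{(-\zeta\tau^{N_x(t)})_\infty}\Big]=\sum_{k\ge0}H_k(\zeta).\tag{1.4}$$
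*Moreover, for $n\in\mathbb Z$,*
$$\mathbb P^{\text{h-fl}}\big(N_x(t)\ge n+\chi\big)=\sum_{k\ge0}\frac1{k!^2}\oint d\omega(\vec u)\oint d\omega(\vec v)\;\Pi^n\,\Delta(\vec u,\vec v)\prod_a\frac{G(u_a)}{G(v_a)}.\tag{1.5}$$

We turn to flat ASEP. Lee [18] found a distribution formula whose form is not suited to asymptotics. A Fredholm Pfaffian was obtained in [21], but for an unbounded, oscillating transform of the height which, as its authors note, does not in general determine the law. We obtain a Fredholm Pfaffian for a distribution function.

Given skew-symmetric kernels $A,B$ and a complex measure $\mu$, put $K=\operatorname{diag}(A,-B)$. Its Fredholm Pfaffian is
$$\operatorname{Pf}[J+K]_\mu=\sum_{k\ge0}\frac1{k!}\int\operatorname{Pf}[K(v_a,v_b)]\,d\mu^{\otimes k}=\sum_{k\text{ even}}\frac1{k!}\int\operatorname{Pf}[A(v_a,v_b)]\operatorname{Pf}[B(v_a,v_b)]\,d\mu^{\otimes k}.$$
Fix $r\in(\tau^{1/2},1)$ and $n\in\mathbb Z$, and let $\Theta(y)=\mathbb E[y^{2S}]$. On the circle $|v|=r$ define
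$$d\mu(v)=v^{-2n}e^{\gamma t\frac{v-1}{v+1}}\frac{(\tau)_\infty(-1/v)_\infty}{(-v)_\infty(v^{-2})_\infty}\,d\omega(v).$$
Let $\mu^+$ be $\mu$ plus a unit mass at $v=1$, and let
$$A(v,v')=\frac{v-v'}{1-vv'},\qquad B(v,v')=\frac{v\,\theta(v'/v)}{\theta(vv')}\,\Theta(vv'),\qquad A(1,1)=B(1,1)=0.$$

**Theorem 1.3.** *For all $\tau\in(0,1)$, $t\ge0$ and $n\in\mathbb Z$,*
$$\begin{aligned}\mathbb P^{\text{fl}}\big(\tfrac12h(t,0)\ge n+\chi+S\big)&=\sum_{k\ge0}\frac1{k!}\int d\mu^{\otimes k}\;\Theta(v_1\cdots v_k)\prod_{a<b}\frac{(v_a/v_b)_\infty(v_b/v_a)_\infty}{(v_av_b)_\infty(1/(v_av_b))_\infty}\\&=\operatorname{Pf}[J+K]_{\mu^+},\end{aligned}\tag{1.6}$$
*and the series converge absolutely.*

This determines the law of $h(t,0)$. Indeed, $\mathbb E[y^\chi]=(\tau)_\infty/(\tau y)_\infty$ has no zeros on the unit circle, and by Jacobi's triple product neither does $\mathbb E[y^S]$.

Both theorems survive the weakly asymmetric limit. In the flat case the result is particularly simple.

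**Theorem 1.4.** *Let $Z$ solve the SHE with $Z(0,\cdot)\equiv1$. For all $T,\lambda>0$ and $\beta\in(0,\frac12)$,*
$$\mathbb E\big[e^{-\lambda e^{T/24}Z(T,0)}\big]=\sum_{k\ge0}\frac1{k!}\int_{(\beta+\mathrm i\mathbb R)^k}\prod_a d\bar\mu(z_a)\prod_{a<b}\frac{z_a-z_b}{z_a+z_b}\,\frac{\sin\pi(z_a-z_b)}{\sin\pi(z_a+z_b)},\tag{1.7}$$
*where*
$$d\bar\mu(z)=\Gamma(-2z)\,(2\lambda)^{2z}e^{Tz^3/3}\,\frac{dz}{2\pi\mathrm i}.$$
*The series converges with absolute values taken inside the integrals. It equals $\operatorname{Pf}[J+\bar K]_{\bar\mu^+}$, where $\bar\mu^+$ is $\bar\mu$ plus a unit mass at $0$, and*
$$\bar K(z,z')=\operatorname{diag}\Big(\frac{z-z'}{z+z'},\,-\frac{\sin\pi(z-z')}{\sin\pi(z+z')}\Big),\qquad \bar K(0,0)=0.$$

For the half-flat case let $g(z)=(2\lambda)^ze^{Tz^3/6+Xz^2/2}$ and
$$\mathsf D(\vec w,\vec z)=\frac{\prod_{a,b}\Gamma(z_a-w_b)\Gamma(w_b-z_a)\Gamma(w_a+z_b)}{\prod_{a\ne b}\Gamma(w_a-w_b)\Gamma(z_a-z_b)\prod_{a<b}\Gamma(w_a+w_b)\prod_{a\le b}\Gamma(z_a+z_b)}.$$

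**Theorem 1.5.** *Let $Z$ solve the SHE with $Z(0,X)=\mathbf 1_{X\ge0}$. Let $T,\lambda>0$ and $-T/2<X<T/4$, and choose $\alpha,\beta$ as in (1.1) with $-\beta T<X<\alpha T$. Then*
$$\mathbb E\big[e^{-\lambda e^{T/24}Z(T,X)}\big]=\sum_{k\ge0}\frac1{k!^2}\int_{(-\alpha+\mathrm i\mathbb R)^k}\frac{d\vec w}{(2\pi\mathrm i)^k}\int_{(\beta+\mathrm i\mathbb R)^k}\frac{d\vec z}{(2\pi\mathrm i)^k}\;\mathsf D(\vec w,\vec z)\prod_a\frac{g(z_a)}{g(w_a)},$$
*and the series converges with absolute values taken inside the integrals.*

The cone in Theorem 1.5 contains $X=0$ for all $T$, and the crossover region $X=O(T^{2/3})$ for large $T$. We do not have a half-flat SHE formula outside this cone, nor a Fredholm structure for the half-flat series. Theorems 1.2–1.4 have no such restrictions on the parameters.

The kernel $\bar K$ differs in form from the replica kernel of [8, 17], and we have not matched the two. As a check on (1.7), set $\lambda=e^{-T^{1/3}\varrho}$ and rescale the $z_a$ by $T^{-1/3}$. By Cauchy's determinant, the terms then tend to those of $\det(I-\operatorname{Ai}(x+y+2\varrho))_{L^2(0,\infty)}=F_{\rm GOE}(2\varrho)$ (see [10]), in agreement with the known long time limit.

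Several ingredients come from earlier work. Ramanujan's bilateral sum and the Frobenius determinant were used for the periodic Schur process in [6] and for $q$-TASEP in [14]. Independent shifts like $\chi+S$ appear in [12, 13]. The two entries of $\bar K$ occur in half-space KPZ formulas [4, 13, 15]. Extracting the flat case from the residues of a half-flat formula is the strategy of [17, 21], and our small $\tau$ bound in Section 4 is in the spirit of [9]. The new point is that symmetrizing (1.2) produces a second determinant, whose repulsion dominates $\mathfrak H$. The symmetrized formula also reduces the flat limit to one simple pole for each $u_a$.

*Outline.* Section 2 bounds $\Delta$. Theorem 1.2 is proved in Section 3, Theorem 1.3 in Section 4, and Theorems 1.4 and 1.5 in Section 5.

## 2. Bounding the cross product

Write $\tau=e^{-\epsilon}$, and let $\Gamma_\tau(z)=(1-\tau)^{1-z}(\tau)_\infty/(\tau^z)_\infty$ be the $\tau$-Gamma function. As $\tau\to1$ it converges to $\Gamma(z)$ away from the poles [3, Chapter 10]. Fix $\tau_0\in(0,1)$. Constants in this section are uniform in $\tau\in[\tau_0,1)$.

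**Lemma 2.1.** *Let $c\in\mathbb R$. On the line $\operatorname{Re}z=c$ we have $|1/\Gamma_\tau(z)|\le Ce^{C|z|}$. If $c\notin\mathbb Z_{\le0}$, then also $|\Gamma_\tau(z)|\le C$.*

*Proof.* Suppose $c\notin\mathbb Z_{\le0}$. Then $|\Gamma_\tau(c)|$ is bounded away from $0$ and $\infty$, and
$$1\le\Big|\frac{\Gamma_\tau(c)}{\Gamma_\tau(c+\mathrm iy)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{\sin^2(\epsilon y/2)}{\sinh^2(\epsilon(c+j)/2)}\Big)\le\prod_{j\ge0}\Big(1+\frac{y^2}{(c+j)^2}\Big)\le Ce^{C|y|}.$$
For $c\in\mathbb Z_{\le0}$ use $\Gamma_\tau(z+1)=\frac{1-\tau^z}{1-\tau}\Gamma_\tau(z)$ and $|1-\tau^z|\le C(1-\tau)|z|$. ∎

We will use two forms of Cauchy's determinant, the second being the usual one in the variables $u+1/u$ and $v+1/v$:
$$D_1:=\det\Big[\frac1{1-v_a/u_b}\Big]=\frac{\prod_{a<b}(v_a-v_b)(u_a^{-1}-u_b^{-1})}{\prod_{a,b}(1-v_a/u_b)},\tag{2.1}$$
$$D_2:=\det\Big[\frac1{(1-v_a/u_b)(1-v_au_b)}\Big]=D_1\,\frac{\prod_{a<b}(1-u_au_b)(1-v_av_b)}{\prod_{a,b}(1-u_av_b)}.$$
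Splitting each symbol in $\Delta$ as $(y)_\infty=(1-y)(\tau y)_\infty$ gives
$$\Delta=(-1)^k\,\Pi^{-1}D_1D_2\,R\,\prod_a(1-v_a^2),\tag{2.2}$$
where
$$R=\prod_{a,b}\frac{(\tau u_a/u_b)_\infty(\tau v_a/v_b)_\infty}{(\tau v_a/u_b)_\infty(\tau u_b/v_a)_\infty}\cdot\frac{\prod_{a<b}(\tau u_au_b)_\infty\prod_{a\le b}(\tau v_av_b)_\infty}{\prod_{a,b}(\tau u_av_b)_\infty}.$$
The factor $(\tau)_\infty^{2k}$ has supplied the diagonal terms in the first numerator.

**Proposition 2.2.** *Assume (1.1). Let $u_a=\tau^{w_a}$ and $v_a=\tau^{z_a}$, with $\operatorname{Re}w_a=-\alpha$ and $\operatorname{Re}z_a=\beta$. There is $C=C(\alpha,\beta,\tau_0)$ such that for all $k\ge1$,*
$$|\Delta(\vec u,\vec v)|\le k^{k/2}\,\tau^{\delta^2k(k-1)/2}\prod_a\frac{Ce^{C(|w_a|+|z_a|)}}{(1-\tau)^{2+\delta}}.$$

*Proof.* Since $2\alpha<\delta<\frac12$, we can choose $\sigma>0$ so small that $\kappa:=1-\sigma/\delta$ satisfies
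$$2\delta\le\kappa,\qquad \frac{2\alpha+\sigma}{1-\sigma}\le\kappa.\tag{2.3}$$
In particular $\delta-\sigma\ge\delta^2$. We have $|\Pi^{-1}|\le1$. The entries of $D_2$ are at most $C(1-\tau)^{-2}$ in modulus, so Hadamard's inequality gives
$$\Big|D_2\prod_a(1-v_a^2)\Big|\le k^{k/2}\prod_a\frac{C|z_a|}{1-\tau}.\tag{2.4}$$

We estimate $D_1R$ by a Fourier expansion. For $m\ge1$ put
$$Y=\tau^{-m},\qquad \rho=Y^{-\delta},\qquad U=\sum_a\Big(\frac{u_a}{|u_a|}\Big)^m,\qquad V=\sum_a\Big(\frac{v_a}{|v_a|}\Big)^m,$$
leaving the dependence on $m$ implicit. Also put $P_{\pm m}=\sum_a(u_a^{\pm m}-v_a^{\pm m})$.

If $|y|=1$, then $|1-y|\le\tau^{-\sigma/2}|1-\tau^\sigma y|$. Apply this to $y=u_a/u_b$ and $y=v_a/v_b$ in (2.1), insert the diagonal terms, and expand the logarithms. The result is
$$|D_1|\le\frac{\tau^{(\delta-\sigma)k(k-1)/2}}{(1-\tau^\sigma)^k}\exp\Big(-\sum_{m\ge1}\frac{W_m}{2m}\Big),\qquad W_m=Y^{-\sigma}(|U|^2+|V|^2)-2\rho\operatorname{Re}(U\bar V).\tag{2.5}$$
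All Pochhammer symbols in $R$ have arguments inside the unit disc. From $\log(\tau y)_\infty=-\sum_m\frac{y^m}{m(Y-1)}$ we get
$$|R|=\prod_a\Big|\frac{(\tau v_a^2)_\infty}{(\tau u_a^2)_\infty}\Big|^{1/2}\exp\Big(-\sum_{m\ge1}\frac{\operatorname{Re}(2P_mP_{-m}+P_m^2)}{2m(Y-1)}\Big).\tag{2.6}$$
The $a$th prefactor here equals $(1-\tau)^{-\delta}|\Gamma_\tau(1+2w_a)/\Gamma_\tau(1+2z_a)|^{1/2}$, which is controlled by Lemma 2.1. By (2.2) and (2.4)–(2.6), the proposition follows once we show that, for every $m$,
$$Q_m:=(Y-1)W_m+\operatorname{Re}(2P_mP_{-m}+P_m^2)\ge0.$$

Put $d=U-\rho V$. Then $P_m=Y^\alpha d$ and $\overline{P_{-m}}=Y^{-\alpha}\big(d-(\rho^{-1}-\rho)V\big)$, so
$$\operatorname{Re}(2P_mP_{-m}+P_m^2)\ge(2-Y^{2\alpha})|d|^2-2\,\frac{1-\rho^2}{\rho}\,|d||V|.$$
Concavity of $c\mapsto1-Y^{-c}$ gives $Y^{-\sigma}-\rho\ge\kappa Y^{-\sigma}(1-\rho)$. Clearly also $Y^{-\sigma}+\rho\ge\kappa Y^{-\sigma}(1+\rho)$. Therefore
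$$W_m=\frac{Y^{-\sigma}-\rho}2|U+V|^2+\frac{Y^{-\sigma}+\rho}2|U-V|^2\ge\kappa Y^{-\sigma}\big(|d|^2+(1-\rho^2)|V|^2\big).$$
Set $M=\kappa(Y-1)Y^{-\sigma}$. Combining the two inequalities and minimizing over $|V|$ yields
$$Q_m\ge\Big(M+2-Y^{2\alpha}-\frac{Y^{2\delta}-1}M\Big)|d|^2.$$
Finally, $Y^c-1\le\frac c{c'}(Y^{c'}-1)$ whenever $0<c\le c'$. Together with (2.3) this gives
$$\frac{Y^{2\delta}-1}M\le\frac{2\delta}\kappa Y^\sigma\le Y^\sigma,\qquad (Y^{2\alpha}-1)+(Y^\sigma-1)\le\frac{2\alpha+\sigma}{1-\sigma}(Y^{1-\sigma}-1)\le M.$$
Hence $Q_m\ge0$. ∎

## 3. Generating function

We need two classical identities. The first is a special case of Ramanujan's ${}_1\psi_1$ sum [3, Section 10.5]. For $\tau<|y|<1$,
$$\mathfrak k_\zeta(y):=\sum_{j\in\mathbb Z}\frac{\zeta\tau^j}{1+\zeta\tau^j}\,y^{-j}=\frac{(\tau)_\infty^2\,\theta(-y/\zeta)}{\theta(-1/\zeta)\,\theta(y)}.\tag{3.1}$$
It holds for $\zeta$ in $\Omega=\mathbb C\setminus(\{0\}\cup\{-\tau^j:j\in\mathbb Z\})$. The second is the Frobenius determinant [11]:
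$$\det\Big[\frac{\theta(cv_a/u_b)}{\theta(c)\,\theta(v_a/u_b)}\Big]=\frac{\theta(c/\Pi)}{\theta(c)}\,\frac{\prod_{a<b}v_a\theta(v_b/v_a)\,u_a^{-1}\theta(u_a/u_b)}{\prod_{a,b}\theta(v_a/u_b)}.\tag{3.2}$$
We will also use the elementary relations
$$\theta(1/y)=-\frac{\theta(y)}y,\qquad(1-y)\theta(y)=-y\,(y)_\infty(1/y)_\infty.\tag{3.3}$$

*Proof of Theorem 1.2.* The proof has three steps: symmetrization, summation, and identification of the sum.

*Step 1.* Fix $\vec u$ on its circles. The function $\vec y\mapsto I(\vec u,(y_au_a)_a)$ is holomorphic in a neighbourhood of the polydisc $|y_a|\le\tau^\delta$. Let $c_{\vec j}(\vec u)$, for $\vec j\in\mathbb Z_{\ge0}^k$, be its Taylor coefficients. Since $\delta<\frac12$, we may integrate term by term in (1.2). Using
$$\int_{\frac12+\mathrm i\mathbb R}\frac{ds}{2\pi\mathrm i}\frac{\pi y^s}{\sin(-\pi s)}=-\frac y{1+y},\qquad y\notin(-\infty,0],$$
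we obtain
$$H_k(\zeta)=\frac{(-1)^k}{k!}\oint d\omega(\vec u)\sum_{\vec j}c_{\vec j}(\vec u)\prod_a\frac{\zeta\tau^{j_a}}{1+\zeta\tau^{j_a}}.\tag{3.4}$$
This extends $H_k$ holomorphically to $\Omega\cup\{|\zeta|<1\}$. By the definition of $\mathfrak k_\zeta$, for $\zeta\in\Omega$ it can be written as
$$H_k(\zeta)=\frac{(-1)^k}{k!}\oint d\omega(\vec u)\oint d\omega(\vec v)\;I(\vec u,\vec v)\prod_a\mathfrak k_\zeta(v_a/u_a).$$
The function $I$ is antisymmetric in $\vec v$. We may therefore replace the last product by $\frac1{k!}\det[\mathfrak k_\zeta(v_a/u_b)]$. Evaluate this determinant by (3.1) and (3.2) with $c=-1/\zeta$, multiply by (2.1), and apply (3.3) to each factor. This gives
$$D_1\det[\mathfrak k_\zeta(v_a/u_b)]=(-1)^k(\tau)_\infty^{2k}\,\frac{\theta(-\zeta\Pi)}{\theta(-\zeta)}\,\frac{\prod_{a\ne b}(u_a/u_b)_\infty(v_a/v_b)_\infty}{\prod_{a,b}(v_a/u_b)_\infty(u_b/v_a)_\infty},$$
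which proves (1.3) on all of $\Omega$.

*Step 2.* Jacobi's triple product reads $(\tau)_\infty\theta(-y)=\sum_n\tau^{n(n-1)/2}y^n$. Since $|\Pi|=\tau^{-\delta k}$, it shows that for $k\ge1$
$$|\theta(-\zeta\Pi)|\le C^k\tau^{-\delta^2k^2/2},$$
locally uniformly in $\zeta\ne0$. The ratios $G(u_a)/G(v_a)$ are bounded on the contours. Apply Proposition 2.2 with $|\operatorname{Im}w_a|,|\operatorname{Im}z_a|\le\pi/\epsilon$. It follows that the integrand in (1.3) is at most $C^kk^{k/2}$ in modulus, locally uniformly in $\zeta\in\Omega$. This gives the stated bound on $H_k$.

In particular, $\sum_kH_k$ converges uniformly on the circle $|\zeta|=\tau^{1/2}$. By the maximum principle it converges uniformly inside this circle as well.

*Step 3.* For $|\zeta|<1$, expanding the fractions in (3.4) gives
$$H_k(\zeta)=\frac1{k!}\sum_{n_1,\dots,n_k\ge1}(-\zeta)^{n_1+\dots+n_k}\oint d\omega(\vec u)\;I(\vec u,\vec v)\Big|_{v_a=\tau^{n_a}u_a}.$$
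By Theorem 1.1 and Euler's expansion of $1/(y)_\infty$, the two sides of (1.4) have the same Taylor coefficients at $0$. Both sides are holomorphic on the connected set $\Omega$, so (1.4) holds there.

For an integer $N\ge0$, quasi-periodicity of $\theta$ and Euler's expansion of $(y)_\infty$ give
$$\frac{(\tau)_\infty\theta(-\zeta)}{(-\zeta\tau^N)_\infty}=(\tau)_\infty\,\zeta^N\tau^{N(N-1)/2}(-\tau^{1-N}/\zeta)_\infty=\sum_{n\in\mathbb Z}\tau^{n(n-1)/2}\zeta^n\,\mathbb P(\chi\le N-n).$$
Multiply (1.4) by $(\tau)_\infty\theta(-\zeta)$ and compare the Laurent coefficients of $\zeta^n$ on $|\zeta|=\tau^{1/2}$. This yields (1.5). ∎

## 4. Flat initial data

The Pfaffian structure comes from Okada's elliptic version of Schur's identity [19]. For even $k$, and with $V=v_1\cdots v_k$,
$$\operatorname{Pf}\Big[\frac{v_a\theta(v_b/v_a)}{\theta(v_av_b)}\,\frac{\theta(cv_av_b)\theta(c'v_av_b)}{\theta(c)\theta(c')}\Big]=\frac{\theta(cV)\theta(c'V)}{\theta(c)\theta(c')}\prod_{a<b}\frac{v_a\theta(v_b/v_a)}{\theta(v_av_b)}.\tag{4.1}$$
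Schur's identity itself is $\operatorname{Pf}[A(v_a,v_b)]=\prod_{a<b}A(v_a,v_b)$.

**Lemma 4.1.** *The two expressions on the right of (1.6) converge absolutely and are equal. For fixed $r\in(0,1)$, and with $\gamma=(1-\tau)/(1+\tau)$, they define a holomorphic function of $(t,\tau)\in\mathbb C\times\{|\tau|<r^2\}$.*

*Proof.* By the triple product,
$$\Theta(y)=\frac{\theta(cy)\theta(-cy)}{\theta(c)\theta(-c)},\qquad c=\mathrm i\tau^{1/2}.$$
So for even $k$, Schur's identity, (4.1) and (3.3) give
$$\operatorname{Pf}[A(v_a,v_b)]\operatorname{Pf}[B(v_a,v_b)]=\Theta(v_1\cdots v_k)\prod_{a<b}\frac{(v_a/v_b)_\infty(v_b/v_a)_\infty}{(v_av_b)_\infty(1/(v_av_b))_\infty}.$$
We have $A(v,1)=-1$ and $v\theta(1/v)/\theta(v)=-1$. Thus setting $v_k=1$ turns the right side into the same expression in $k-1$ variables. If two variables equal $1$, the Pfaffians have two equal rows and vanish. Hence the $k$th term of $\operatorname{Pf}[J+K]_{\mu^+}$ is the sum of the terms $k$ and $k-1$ of the series in (1.6).

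The triple product also shows that $\sum_j\tau^{j^2}\ne0$ for $|\tau|<1$. Consequently $A$, $B$ and the density of $\mu$ are holomorphic in $(t,\tau)$ in the stated domain, and they are locally bounded uniformly on the contour. By Hadamard's inequality the $k$th terms are at most $C^kk^{k/2}/k!$, locally uniformly. ∎

*Proof of Theorem 1.3.* We first take the flat limit when $\tau$ is small, and then continue analytically in $\tau$.

*Step 1: small $\tau$.* In (1.5) take $x=2y$ with $y\in\mathbb Z_{\ge0}$, and replace $n$ by $n+y$. The variable $N_{2y}(t)-y$ is the net number of jumps from $2y+1$ to $2y$. After translation by $2y$, the initial condition agrees with the flat one on the sites to the right of $-2y$. By the graphical construction, the left side of (1.5) therefore tends to $\mathbb P^{\text{fl}}(\frac12h(t,0)\ge n+\chi)$ as $y\to\infty$.

On the right side the integrand is
$$\Pi^n\,\Delta\prod_a\frac{G_0(u_a)}{G_0(v_a)}\Big(\frac{\phi(v_a)}{\phi(u_a)}\Big)^y,\qquad \phi(u)=\frac{(1+u)^2}u,$$
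where $G_0$ denotes $G$ with $x=0$. It has no singularities while $|u_a|>1$, $|u_av_b|<1$ and $\tau|u_a|<|v_b|$ for all $a,b$. For small $\tau$ we may therefore use the circles $|u_a|=2$ and $|v_a|=\frac14$.

Insert (2.2). The factor multiplying $D_2$ is antisymmetric in $\vec u$, so we may replace $D_2$ by
$$k!\prod_a\frac1{(1-v_a/u_a)(1-u_av_a)}.$$
Now enlarge each $u_a$ circle to radius $16$. For small $\tau$ the only pole crossed is $u_a=1/v_a$, and for $f$ holomorphic in the annulus,
$$\oint_{|u|=2}\frac{f(u)}{1-uv}\,d\omega(u)=f(1/v)+\oint_{|u|=16}\frac{f(u)}{1-uv}\,d\omega(u).$$
The $k$th term thus splits into $2^k$ pieces. In each piece, every $u_a$ either equals $1/v_a$ or has modulus $16$. We have the following bounds on these pieces.

- If $u_a=1/v_a$, then $\phi(v_a)/\phi(u_a)=1$. If $|u_a|=16$, then $|\phi(v_a)/\phi(u_a)|\le\frac12$.
- By (2.1), $|D_1|\le2^{-k(k-1)}(16/15)^{k^2}=2^k(8/15)^{k^2}$.
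- The factor $R$ consists of $6k^2$ Pochhammer symbols with arguments of modulus at most $256\tau$. So $|R|\le(5/4)^{k^2}$ if $\tau$ is small enough.
- The remaining factors are at most $C^k64^{k|n|}$.

Hence the $k$th term is bounded by
$$\frac{C^k}{k!}\,64^{k|n|}\,(2/3)^{k^2},\tag{4.2}$$
uniformly in $y$ and $n$. As $y\to\infty$, only the piece with $u_a=1/v_a$ for all $a$ survives. There $\Pi=(v_1\cdots v_k)^{-2}$, the factors $(1-v_a^2)/(1-v_a/u_a)$ equal $1$, and
$$(-1)^k\Pi^{-1}D_1R=\prod_a\frac{(\tau)_\infty}{(v_a^{-2})_\infty}\prod_{a<b}\frac{(v_a/v_b)_\infty(v_b/v_a)_\infty}{(v_av_b)_\infty(1/(v_av_b))_\infty}.$$
By dominated convergence, $\mathbb P^{\text{fl}}(\frac12h(t,0)\ge n+\chi)$ equals the series in (1.6) without the factor $\Theta$, on the circle of radius $\frac14$.

Replace $n$ by $n+S$ and average over $S$. This produces the factor $\Theta(v_1\cdots v_k)$. The interchange is justified by (4.2), because for $k\ge1$ and small $\tau$,
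$$\mathbb E\big[64^{k|S|}\big]\le Ce^{k^2(\log64)^2/(4\epsilon)}\le C(3/2)^{k^2}.$$
The integrand in (1.6) is holomorphic for $\tau^{1/2}<|v_a|<1$. So for any fixed $r\in(0,1)$ we have proved (1.6) for all $t\ge0$ and all $\tau$ below a threshold that does not depend on $t$.

*Step 2: all $\tau$.* Let $L$ be the generator of the height function, which flips local minima at rate $q$ and local maxima at rate $p$. For a height profile $h$ put $f(h)=\mathbb P(\chi+S\le\frac12h(0)-n)$. The left side of (1.6) is $\Psi(t)=\mathbb E^{\text{fl}}[f(h(t,\cdot))]$.

The function $L^jf$ depends only on the $2j+1$ heights $h(-j),\dots,h(j)$. Therefore
$$\|L^{j+1}f\|_\infty\le2(2j+1)\|L^jf\|_\infty,\qquad\text{and so}\qquad|\Psi^{(j)}(t)|\le\|L^jf\|_\infty\le4^jj!.$$
It follows that $\Psi$ is real analytic on $[0,\infty)$.

The derivative $\Psi^{(j)}(0)$ is $L^jf$ evaluated at the flat profile. It is a finite linear combination of the numbers
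$$\mathbb P(\chi+S\le l)=\frac{\sum_{i\le l}\tau^{i^2}(\tau^{l-i+1})_\infty}{\sum_{i\in\mathbb Z}\tau^{i^2}},$$
with coefficients polynomial in $p=\tau/(1+\tau)$ and $q=1/(1+\tau)$. Hence it extends holomorphically to $|\tau|<1$.

By Lemma 4.1, the $j$th $t$-derivative at $0$ of the right side of (1.6) is holomorphic for $|\tau|<r^2$. By Step 1 the two derivatives agree for small $\tau>0$, so they agree for all $\tau\in(0,r^2)$. Both sides of (1.6) are real analytic in $t\ge0$, so they coincide. Since $r<1$ was arbitrary, the proof is complete. ∎

## 5. Formulas for the stochastic heat equation

We let $\gamma\to0$, so that $\epsilon=2\gamma+\frac23\gamma^3+O(\gamma^5)$. Set
$$t=\gamma^{-4}T,\qquad x=\lfloor\gamma^{-2}X\rfloor,\qquad\nu=1-2\sqrt{pq}=\tfrac12\gamma^2+\tfrac18\gamma^4+O(\gamma^6),$$
and define Gärtner's transform
$$Z_\gamma(T,X)=e^{\nu t}\tau^{h(t,x)/2}.$$
Its mean solves the discrete heat equation in $(t,x)$, with generator $\sqrt{pq}$ times the lattice Laplacian.

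We use the following special case of the theorem of Bertini and Giacomin [5], in the normalization of [2, 20]. Suppose that the initial data are deterministic, and that the linear interpolations $\ell_\gamma$ of $\log Z_\gamma(0,\cdot)$ from the lattice are uniformly bounded above, converge locally uniformly to a function $\ell$, and satisfy
$$|\ell_\gamma(X)-\ell_\gamma(X')|\le Ce^{C(|X|+|X'|)}|X-X'|^{1/2}.$$
Then $Z_\gamma(T,X)$ converges in law to the solution of the SHE started from $e^\ell$.

Choose integers $n=n(\gamma)$ such that
$$\lambda_\gamma:=\frac{\tau^{x/2-n}e^{-\nu t-T/24}}{1-\tau}\longrightarrow\lambda.$$
This is possible because $\tau\to1$. In the flat case we take $X=x=0$.

**Lemma 5.1.** *The left sides of (1.5) and (1.6) converge to $\mathbb E[e^{-\lambda e^{T/24}Z(T,X)}]$, where $Z$ has half-flat and flat initial data respectively.*

*Proof.* We first show that $Z_\gamma(T,X)\Rightarrow Z(T,X)$. In the flat case the theorem just quoted applies directly.

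In the half-flat case we have $h(0,x)=|x|$ for $x\le0$. Given $M\ge1$ and $\gamma<1/M$, modify this profile on $x<0$ to a height profile within distance $2$ of $M\gamma|x|$. Call the resulting transform $Z_\gamma^M$. It converges in law to the solution $Z^M$ started from $\min(1,e^{MX})$.

The basic coupling preserves the order of height functions, so $Z_\gamma^M\ge Z_\gamma$. At time $0$ the difference has $\ell^1$ norm at most $C/(M\gamma^2)$, while the discrete heat kernel at time $t$ is at most $C\gamma^2$. Thus
$$\mathbb E|Z_\gamma^M(T,X)-Z_\gamma(T,X)|\le C/M.$$
In the same way, linearity and positivity of the SHE give $\mathbb E|Z^M(T,X)-Z(T,X)|\le C/M$. Letting $M\to\infty$ proves the convergence.

The event in (1.5) is
$$\Big\{\frac{\tau^\chi}{1-\tau}\ge\lambda_\gamma e^{T/24}Z_\gamma(T,X)\Big\},$$
and the event in (1.6) is the same with $\chi+S$ in place of $\chi$. If $\tau^j/(1-\tau)\to c$, then $(\tau^{j+1})_\infty\to e^{-c}$. So $\tau^\chi/(1-\tau)$ converges in law to a standard exponential variable. Also $\tau^S\to1$ in probability, because $S$ is of order $\epsilon^{-1/2}$. Independence now gives the claim. ∎

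The one-variable factors in both formulas can be expressed through
$$g_\tau(z)=\big((1-\tau)\tau^n\big)^{-z}\,\frac{G(1)}{G(\tau^z)}.$$

**Lemma 5.2.** *Let $z=c+\mathrm iy$ with $c\notin\mathbb Z$. Then $g_\tau(z)\to g(z)$. There are $C,c'>0$ such that, for small $\gamma$ and $|y|\le\pi/\epsilon$,*
$$\begin{aligned}|g_\tau(z)|&\le Ce^{-c'y^2}&&\text{if }c>\max(0,-X/T),\\ |1/g_\tau(z)|&\le Ce^{-c'y^2}&&\text{if }c<\min(0,-X/T).\end{aligned}$$

*Proof.* The identity $(-y)_\infty(y)_\infty=\prod_{j\ge0}(1-\tau^{2j}y^2)$ gives
$$\frac{(-1)_\infty}{(-\tau^z)_\infty}=2(1+\tau)^{z-1}\frac{\Gamma_{\tau^2}(z)}{\Gamma_\tau(z)}.$$
This tends to $2^z$. By Lemma 2.1, both it and its reciprocal are at most $Ce^{C|z|}$. From the definition of $\lambda_\gamma$,
$$g_\tau(z)=\lambda_\gamma^z\,e^{Tz/24}\,\frac{(-1)_\infty}{(-\tau^z)_\infty}\,e^{\Phi(z)},\qquad\Phi(z)=\nu tz-\frac{\gamma t}2\tanh\frac{\epsilon z}2+x\log\cosh\frac{\epsilon z}2.$$
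Since $\tanh(\epsilon z/2)=\gamma z+\frac13\gamma^3(z-z^3)+O(\gamma^5)$, we have
$$\Phi(z)\to-\frac{Tz}{24}+\frac{Tz^3}6+\frac{Xz^2}2.$$
This proves the convergence.

For the bounds, put
$$\psi=\frac{\cosh^2(\epsilon c/2)}{|\cosh(\epsilon z/2)|^2}-1=\frac{\sin^2(\epsilon y/2)}{\cosh^2(\epsilon c/2)-\sin^2(\epsilon y/2)}.$$
For $|y|\le\pi/\epsilon$ this is at least a positive constant times $\gamma^2y^2$. A direct computation gives
$$\operatorname{Re}\Phi(z)-\Phi(c)=-\frac{\gamma t}2\tanh\Big(\frac{\epsilon c}2\Big)\psi-\frac x2\log(1+\psi).$$
Here $\gamma t\tanh(\epsilon c/2)=\gamma^{-2}(cT+o(1))$ and $x=\gamma^{-2}(X+o(1))$, while $0\le\log(1+\psi)\le\psi$. So the right side is at most $-2c'y^2$ in the first case and at least $2c'y^2$ in the second, for some $c'>0$. The factor $Ce^{C|z|}$ is absorbed by half of this decay. ∎

*Proof of Theorem 1.4.* In (1.6) take $r=\tau^\beta$ and $v=\tau^z$, where $z\in\beta+\mathrm i[-\pi/\epsilon,\pi/\epsilon]$. Then $d\omega(v)=\epsilon\,dz/(2\pi\mathrm i)$, the atom moves to $z=0$, and
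$$d\mu=\frac\epsilon{1-\tau}\,\Gamma_\tau(-2z)\,\frac{g_\tau(z)}{g_\tau(-z)}\,\frac{dz}{2\pi\mathrm i}.$$
By Lemmas 2.1 and 5.2, this density converges to that of $\bar\mu$ and is bounded by $Ce^{-c'|z|^2}$.

The kernels become
$$A=\frac{\tau^z-\tau^{z'}}{1-\tau^{z+z'}},\qquad B=\tau^z\,\frac{\Gamma_\tau(z+z')\,\Gamma_\tau(1-z-z')}{\Gamma_\tau(z'-z)\,\Gamma_\tau(1-z'+z)}\,\Theta(\tau^{z+z'}).$$
At $z'=0$ they equal $-1$ and $-\Theta(\tau^z)$. The variable $\epsilon S$ tends to $0$ and has bounded exponential moments. So $\Theta(\tau^z)\to1$, and $\Theta(\tau^z)$ is uniformly bounded on each vertical line. By the reflection formula,
$$A\to-\frac{z-z'}{z+z'},\qquad B\to-\frac{\sin\pi(z-z')}{\sin\pi(z+z')}.$$
The two minus signs cancel in $\operatorname{Pf}[A]\operatorname{Pf}[B]$.

Since $0<2\beta<1$, Lemma 2.1 gives $|A|,|B|\le Ce^{C(|z|+|z'|)}$. Extracting the weights $e^{C|z_a|}$ from rows and columns and applying Hadamard's inequality, we find
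$$\big|\operatorname{Pf}[A(z_a,z_b)]\operatorname{Pf}[B(z_a,z_b)]\big|\le k^{k/2}\prod_aCe^{C|z_a|}.$$
As in Lemma 4.1, a bound of the same form holds for the integrands of the first series in (1.6). Together with the Gaussian bound on the density, it gives an integrable majorant whose total mass over all $k$ is at most $\sum_kC^kk^{k/2}/k!<\infty$.

Dominated convergence therefore applies to both expressions in (1.6). Their limits are the series in (1.7) and $\operatorname{Pf}[J+\bar K]_{\bar\mu^+}$. Lemma 5.1 identifies the limit of the left side. ∎

*Proof of Theorem 1.5.* In (1.5) put $u_a=\tau^{w_a}$ and $v_a=\tau^{z_a}$, with imaginary parts in $[-\pi/\epsilon,\pi/\epsilon]$. Let $\mathsf D_\tau$ be $\mathsf D$ with $\Gamma$ replaced by $\Gamma_\tau$. Counting the powers of $1-\tau$ and $(\tau)_\infty$ gives
$$\Delta=(1-\tau)^{-2k-\sum_a(z_a-w_a)}\,\mathsf D_\tau(\vec w,\vec z).$$
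Hence the $k$th term of (1.5) is
$$\frac1{k!^2}\Big(\frac\epsilon{1-\tau}\Big)^{2k}\int\frac{d\vec w}{(2\pi\mathrm i)^k}\int\frac{d\vec z}{(2\pi\mathrm i)^k}\;\mathsf D_\tau(\vec w,\vec z)\prod_a\frac{g_\tau(z_a)}{g_\tau(w_a)}.$$
The integrand converges pointwise to the one in the theorem. Proposition 2.2 gives
$$|\mathsf D_\tau(\vec w,\vec z)|\le k^{k/2}\prod_aCe^{C(|w_a|+|z_a|)}$$
uniformly as $\tau\to1$. Because $-\beta T<X<\alpha T$, Lemma 5.2 provides Gaussian decay in every $w_a$ and $z_a$. We thus have a majorant of total mass at most $\sum_kC^kk^{k/2}/k!^2<\infty$. Dominated convergence and Lemma 5.1 complete the proof. ∎
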